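\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cH{\mathcal H}
\def\pt{\partial}
\def\ve{\varepsilon}

\begin{document}
\title[$f$-minimal surfaces and nonnegative $Ric_f$]{Compactness of $f$-minimal surfaces in three-manifolds with nonnegative Bakry-\'Emery Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53C21}
\keywords{$f$-minimal surface, Bakry-\'Emery Ricci curvature, compactness, area estimate}

\begin{abstract}
In this paper, we extend the compactness theorem of Choi-Schoen and Li-Wei to closed three-manifolds whose Bakry-\'Emery Ricci curvature is only nonnegative. We first bound the area and the curvature of a closed embedded $f$-minimal surface in terms of its topology. The only exceptions are manifolds containing an embedded stable $f$-minimal sphere or projective plane, and flat manifolds with holonomy group of order at most two. Then we show that the area bound fails in every exceptional orientable manifold. The results apply in particular to minimal surfaces in manifolds with nonnegative Ricci curvature.
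\end{abstract}

\maketitle

\section{Introduction}

Let $(N^3,g)$ be a closed connected Riemannian three-manifold carrying a smooth function $f$. Operators on $N$ are written with a bar. The metric measure space $(N,g,e^{-f}dv)$ has Bakry-\'Emery Ricci curvature
\[
 Ric_f=Ric+\bar\nabla^2f .
\]
Consider a surface $M$ in $N$ with unit normal $\nu$, second fundamental form $h$ and mean curvature $H$. It is $f$-minimal if $H=\langle\bar\nabla f,\nu\rangle$. Such surfaces are the critical points of the weighted area
\[
 |M|=\int_Me^{-f}d\mu,
\]
that is, the minimal surfaces of the metric $\tilde g=e^{-f}g$. Surfaces in $N$ are assumed connected. We call $M$ \emph{stable} if the second variation of weighted area is nonnegative on its \emph{two-sided cover}. This cover is $M$ itself if $M$ is two-sided, and the bundle of unit normals otherwise.

Choi and Schoen \cite{CS} proved that closed embedded minimal surfaces of a fixed topological type form a smoothly compact space when $Ric>0$. Li and Wei \cite[Theorem 1]{LW} obtained the same conclusion for $f$-minimal surfaces when $Ric_f>0$, and Cheng, Mejia and Zhou \cite{CMZ} treated certain noncompact spaces with $Ric_f\geq\kappa>0$. These proofs bound the area by combining the Yang-Yau inequality with the eigenvalue estimate $\lambda_1\geq\kappa/2$ of Choi-Wang \cite{CW} and Ma-Du \cite{MD}, which says nothing when $\kappa=0$. Other compactness theorems, such as those of \cite{ABCS,Sh,W2}, assume a bound on the area or on the index.

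The area bound can really be lost at $\kappa=0$. This is clear in a flat torus. Moreover, Hass, Norbury and Rubinstein \cite{HNR} found a rotationally symmetric metric on $S^3$ with $Ric\geq0$ which has embedded minimal spheres of unbounded index and area. In this paper we identify the obstructions. Our main result is the following.

\begin{thm}\label{main}
Let $(N^3,g,e^{-f}dv)$ be a closed metric measure space with $Ric_f\geq0$. Assume that
\begin{itemize}
\item[(a)] $N$ contains no embedded stable $f$-minimal sphere or projective plane;
\item[(b)] $(N,g)$ is not a flat manifold with holonomy group of order one or two.
\end{itemize}
Then for each integer $\chi$ there is a constant $C$ such that all closed embedded $f$-minimal surfaces $M\subset N$ of Euler characteristic $\chi$ satisfy
\begin{align}\label{bound}
 |M|+\max_M|h|\leq C .
\end{align}
Every sequence of such surfaces has a subsequence converging in $C^k$, for all $k$, to a closed embedded $f$-minimal surface $\Sigma$. The multiplicity is one, unless $\Sigma$ is one-sided and stable and the subsequence consists of totally geodesic boundaries of tubular neighborhoods of $\Sigma$.
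\end{thm}

If $Ric_f>0$, there is no closed stable surface, and we recover the theorems of Choi-Schoen and Li-Wei. The main point of Theorem \ref{main} is that stable tori are allowed, and may even foliate an open set. For most topological types no hypothesis besides $Ric_f\geq0$ remains.

\begin{corr}\label{cor}
The conclusions of Theorem \ref{main} hold whenever $Ric_f\geq0$ and $\pi_1(N)$ is finite of order at least three.
\end{corr}

For instance, the corollary covers the nonnegatively curved metrics on lens spaces of order at least three that are obtained by joining two solid tori along a flat region $T^2\times[0,1]$.

Next we show that the hypotheses of Theorem \ref{main} are necessary, and not just that they cannot be dropped.

\begin{thm}\label{converse}
Let $(N^3,g,e^{-f}dv)$ be closed and orientable with $Ric_f\geq0$. If {\rm(a)} or {\rm(b)} fails, then $N$ contains closed embedded $f$-minimal surfaces of one fixed topological type and of arbitrarily large area.
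\end{thm}

Thus, for orientable $N$ with $Ric_f\geq0$, the estimate \eqref{bound} holds for all $\chi$ if and only if (a) and (b) hold. We do not prove the converse for the two nonorientable manifolds covered by $S^2\times\R$. Our argument is by contradiction and does not give the dependence of $C$ on $\chi$.

The proof of the area bound uses no eigenvalue estimate. From a sequence with unbounded area we first extract a stable conformal minimal map $\C\to N$. Here we borrow Brody's rescaling \cite{Br}, and the use of punctured hyperbolic surfaces from the proof of Gromov's compactness theorem \cite{Hu}. If $N$ is simply connected, the image of this map lies in a totally geodesic sphere or torus. The torus is the hard case. There we show that neighborhoods of the part of the surface which is not almost parallel to the torus have quadratic area growth. A Hardy type inequality then forces the area of this part to tend to zero, after which every sheet contributes a handle. Theorem \ref{converse} is proved by a linking argument and the multiplicity one theorem of Wang and Zhou \cite{WZ2}.

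Section 2 describes $N$ near a closed stable surface. Section 3 proves compactness under an area bound. The area bound is established in sections 4 and 5, and section 6 contains the proof of Theorem \ref{converse}.

\section{Stable $f$-minimal surfaces in metric measure space}

From now on $N$ is closed and $Ric_f\geq0$. Integrals over surfaces are taken with respect to $e^{-f}d\mu$ unless a measure is displayed. The symbols $\nabla$, $\Delta_f=\Delta-\nabla f\cdot\nabla$ and $B_s(x)$ refer to the induced metric. Constants $C,c>0$ never depend on the index of a sequence.

We begin with some standard facts. Two immersed surfaces \emph{cross} if they have a transverse point of intersection. Smooth limits of pieces of a sequence of embedded surfaces do not cross. Two $f$-minimal surfaces which meet without crossing agree near the common point.

A surface is \emph{parabolic} if it has compactly supported functions which equal one on any given compact set and have arbitrarily small Dirichlet energy. This property is conformally invariant, and it holds for $\C$ minus a closed discrete set. On a parabolic surface, a bounded function with $\Delta_fu\geq0$ is constant.

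Let $M$ be a closed immersed surface with bounded mean curvature in a closed manifold, and consider an ambient ball of radius $r\leq1$ centered at the image of $x\in M$. By the monotonicity formula \cite[\S17]{Si}, the part of $M$ in this ball has area at most $Cr^2|M|$, and its component through $x$ has area at least $cr^2$.

A two-sided $f$-minimal surface is stable exactly when
\[
 \int_M\big(|h|^2+Ric_f(\nu,\nu)\big)\zeta^2\leq\int_M|\nabla\zeta|^2
\]
for all compactly supported $\zeta$ (see e.g.\ \cite{Liu}). So a parabolic stable surface satisfies
\begin{align}\label{neutral}
 h=0,\qquad \langle\bar\nabla f,\nu\rangle=0,\qquad Ric_f(\nu,\nu)=0 .
\end{align}
We call any surface satisfying \eqref{neutral} \emph{neutral}. A closed $f$-minimal surface $\Sigma$ is stable if and only if it is neutral. We write $\alpha(\Sigma)$ for the weighted area of its two-sided cover.

The first lemma is the equality case of the Frankel type lemma in \cite{LW}.

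\begin{lem}\label{frankel}
Let $\Sigma_1,\Sigma_2$ be disjoint closed embedded $f$-minimal surfaces. Then some component of $N$ cut along $\Sigma_1\cup\Sigma_2$ is a Riemannian product $S\times[0,l]$ joining them, on which $f$ is independent of the second factor. In particular both surfaces are neutral and $\alpha(\Sigma_1)=\alpha(\Sigma_2)$.
\end{lem}
\begin{proof}
Take a component $\Omega$ adjacent to both surfaces. Solve $\bar\Delta_fu=0$ in $\Omega$ with boundary values $0$ over $\Sigma_1$ and $1$ over $\Sigma_2$. The weighted Reilly formula \cite{MD} reduces to
\[
 \int_\Omega\big(|\bar\nabla^2u|^2+Ric_f(\bar\nabla u,\bar\nabla u)\big)e^{-f}dv=0 .
\]
So $\bar\nabla u$ is a nonzero parallel field normal to $\pt\Omega$, and $\langle\bar\nabla f,\bar\nabla u\rangle=\bar\Delta u=0$.
\end{proof}

Now let $\Sigma$ be the two-sided cover of a closed embedded neutral surface, and put $\Pi(x,t)=\exp_x(t\nu)$. The level sets of $t$ are called \emph{slices}. Let $[a,b]\ni0$ be the largest interval, possibly a point or unbounded, on which $\Pi^*g=g_\Sigma+dt^2$ and $\pt_tf=0$. The map $\Pi$ is a local diffeomorphism over a slightly larger interval. There the $f$-mean curvature $\cH=\bar\Delta_ft$ of the slices satisfies
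\[
 \pt_t\cH=-|\bar\nabla^2t|^2-Ric_f(\pt_t,\pt_t).
\]
Together with \eqref{neutral}, this gives
\begin{align}\label{slices}
 t\cH\leq0,\qquad |\cH|\leq Ct^2,\qquad|\bar\nabla^2t|\leq C|t| .
\end{align}
It also shows that a slice with $t\notin[a,b]$ is not $f$-minimal and has area less than $|\Sigma|$. On any $f$-minimal surface in this region we have $\Delta_ft=\cH-\bar\nabla^2t(\nu,\nu)$. Since $\bar\nabla^2t(\pt_t,\cdot)=0$, there is a constant $K>0$ with
\begin{align}\label{lap}
 |\Delta_ft-\cH|\leq|\bar\nabla^2t|\,|\nabla t|^2\leq K|\nabla t|^2 .
\end{align}

\begin{lem}\label{ends}
There is an interval $I=[t_-,t_+]$ with $t_-\leq0<t_+$ such that $\Pi$ embeds $\Sigma\times(t_-,t_+)$ and one of the following holds.
\begin{itemize}
\item[(A)] $I\subset[a,b]$, and $N$ is obtained from $\Sigma\times I$ by identifying the two end slices.
\item[(B)] The end slices have disjoint images, and each is either \emph{free} or \emph{folded}. A free end is embedded and lies outside $[a,b]$. A folded end lies in $[a,b]$ and doubly covers an embedded one-sided surface.
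\end{itemize}
\end{lem}
\begin{proof}
Start at $t=0$, which is a folded lower end if the given surface is one-sided. Enlarge the interval within $[a,b]$ as long as $\Pi$ is injective over its interior. The process stops because $N$ has finite volume. As $\Pi$ is a local diffeomorphism, injectivity can fail only at pairs of points of the end slices, which touch from opposite sides. These slices are totally geodesic, so the touching set is open and closed. This gives (A) or a folded end. Finally, move each remaining end slightly beyond $[a,b]$.
\end{proof}

For the rest of this section let $N$ be simply connected. Then $\Sigma$ is embedded and separating, and both ends are free. Put
\[
 P=\Pi(\Sigma\times[a,b]),\qquad d=\operatorname{dist}(\cdot,P).
\]
Fix $\delta>0$ such that $\Pi$ embeds $\Sigma\times[a-5\delta,b+5\delta]$, and extend $t$ to $N$ as the signed distance from $\Sigma$. The function
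\[
 \Psi(s)=\int_s^\infty e^{-2K\tau}(b+4\delta-\tau)_+^2\,d\tau
\]
satisfies $\Psi'\leq0$ and $\Psi''\geq2K|\Psi'|$. By \eqref{lap}, on any $f$-minimal surface,
\begin{align}\label{barrier}
 \Delta_f\Psi(t)\geq|\Psi'(t)|\big(K|\nabla t|^2-\cH\big)\qquad\text{where }t>-\delta .
\end{align}
Both sides are zero where $t\geq b+4\delta$.

\begin{lem}\label{liouville}
A parabolic immersed $f$-minimal surface which meets $\{d<4\delta\}$ and does not cross $\Sigma$ is contained in a slice.
\end{lem}
\begin{proof}
The surface lies in $\Sigma$ or misses it, so we may assume $t\geq0$ on it. By \eqref{slices} and \eqref{barrier}, the bounded function $\Psi(t)$ is $f$-subharmonic, hence constant. Since $\Psi$ is strictly decreasing below $b+4\delta$, the function $t$ is constant too.
\end{proof}

\begin{lem}\label{outside}
Every closed $f$-minimal surface $M$ satisfies
\[
 |M\cap\{d\geq\delta\}|\leq C\int_{M\cap\{\delta/2\leq d\leq\delta\}}|\nabla t|^2 .
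\]
\end{lem}
\begin{proof}
We use a theorem of White \cite[Theorem 2.1]{W1}. Suppose that a compact connected three-manifold has nonempty mean convex boundary with no minimal component, and contains no closed embedded minimal surface. Then each compact minimal surface in it has area at most a constant times its boundary length.

By \eqref{slices}, the region $\{t\geq b+\delta/2\}$ is mean convex for $\tilde g$, and its boundary is not minimal. A closed embedded minimal surface in it would be a slice of $P$ by Lemma \ref{frankel}, so there is none. Hence
\[
 |M\cap\{t\geq s\}|\leq C\operatorname{length}(M\cap\{t=s\})\qquad\text{for a.e. }s\in[b+\delta/2,b+\delta].
\]
Let $\beta$ increase linearly from $0$ to $1$ on this interval and be constant on either side of it. Multiplying by $(\beta^2)'(s)$ and integrating in $s$ gives
\[
 \int_M\beta(t)^2\leq C\int_M\beta(t)\beta'(t)|\nabla t| .
\]
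Now apply the Cauchy-Schwarz inequality. The side $t<a$ is treated in the same way.
\end{proof}

\section{The space of $f$-minimal surfaces with bounded area}

We need a version of the Choi-Schoen curvature estimate in which only some normal directions are counted.

\begin{lem}\label{epsreg}
Let $\eta\geq0$ be a continuous even function on the unit tangent bundle of $N$ which vanishes identically on no fiber. There are $\ve_0,C>0$ with the following property. If $M$ is a closed immersed $f$-minimal surface, $s\leq1$ and $\int_{B_s(x)}\eta(\nu)|h|^2\leq\ve_0$, then $|h|\leq C/s$ on $B_{s/2}(x)$.
\end{lem}
\begin{proof}
Take counterexamples with $\ve_0\to0$ and $C\to\infty$. Rescale by $|h|$ at a maximum point of $|h|\operatorname{dist}(\cdot,M\setminus B_s(x))$, or of $|h|$ if $B_s(x)=M$. In the limit we get a complete nonflat minimal surface in $\R^3$ on which $\eta(\nu)|h|^2=0$, where $\eta$ is restricted to one fiber. Its Gauss map is open, and therefore omits an open set. This contradicts Osserman's theorem \cite{Os} that the normals of such a surface are dense in $S^2$.
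\end{proof}

In particular, suppose that $\int_{M_i}\eta(\nu)|h|^2$ is bounded along a sequence. Pass to a subsequence for which the corresponding measures on $N$ converge. Then $|h|$ is locally uniformly bounded away from the finitely many atoms of mass at least $\ve_0$.

The next proposition says that no necks pinch, even if the limit is stable. Related height estimates near a degenerate stable sphere, for surfaces of index at most two, appear in \cite{WZ1}.

\begin{prop}\label{compact}
Let $M_i$ be closed embedded $f$-minimal surfaces with bounded area and Euler characteristic. Then a subsequence converges to a surface $\Sigma$ in the manner described in Theorem \ref{main}. If $\Sigma$ is neutral, then $\alpha(M_i)=\alpha(\Sigma)$ for large $i$ in the subsequence.
\end{prop}
\begin{proof}
By \cite[Theorem 1.1]{W2}, applied to $\tilde g$, a subsequence converges to a smooth closed embedded $f$-minimal surface $\Sigma$. Moreover, either the convergence is smooth with multiplicity one, or $\Sigma$ is stable. (For one-sided $\Sigma$, apply that theorem in the double cover of a tubular neighborhood.) By monotonicity the convergence also holds in Hausdorff distance.

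So we may assume that $\Sigma$ is neutral. Replace it by its two-sided cover, and let $M$ be a component of the lift of $M_i$ to a collar of $\Sigma\times\{0\}$. Then $T=\max_M|t|\to0$. It suffices to show that $t$ is constant on $M$ for large $i$, since $M$ is then a slice with $t\in[a,b]$.

If $t$ has no zero, then $e^{-K|t|}$ is $f$-subharmonic by \eqref{slices} and \eqref{lap}, hence constant. Suppose then that $t$ has a zero and $T>0$. We have
\begin{align}\label{small}
 |\Delta_ft|\leq CT^2+CT|\nabla t|^2 .
\end{align}
Multiplying by $t$ and integrating gives $\int_M|\nabla t|^2\leq CT^3$.

By the Gauss equation and the Gauss-Bonnet theorem, $\int_M|h|^2\leq C$. Take $\eta=1$ in Lemma \ref{epsreg}, and let $s(x)$ be the largest $s\leq1$ with $\int_{B_s(x)}|h|^2\leq\ve_0$. Among the balls $B_{s(x)}(x)$ with $s(x)<1$, repeatedly select one of least radius which is disjoint from those already selected. The set $F$ of selected centers has at most $C/\ve_0$ points. Every ball of the family meets a selected ball of no larger radius, so
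\[
 s(x)\geq\min\{1,\tfrac12\operatorname{dist}_M(x,F)\}.
\]
In particular the curvature is bounded outside the unit balls about $F$. With the area bound, this bounds the intrinsic diameter of $M$.

On $B_{cs(x)}(x)$ the surface is a graph with uniform estimates at scale $s(x)$. Since $|\nabla t|\leq1$, we may regard \eqref{small} as a linear equation with bounded drift and right side $O(T^2)$. The interior gradient estimate and the Poincar\'e inequality give
\[
 |\nabla t|(x)\leq\min\{1,\;CT^{3/2}/s(x)\}.
\]
Let $\gamma$ be a unit speed minimizing geodesic of $M$. For $y\in F$ we have $\operatorname{dist}_M(\gamma(\tau),y)\geq|\tau-\tau_y|/2$, where $\gamma(\tau_y)$ is a point of $\gamma$ nearest to $y$. Integrating along such a geodesic from a zero of $t$ to a maximum of $|t|$, we obtain
\[
 T\leq CT^{3/2}|\log T| .
\]
This is false for small $T$.
\end{proof}

\section{$f$-minimal surfaces with large area}

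In this section, $M_i$ is a sequence of closed embedded $f$-minimal surfaces with bounded Euler characteristic and $|M_i|\to\infty$. We pass to subsequences freely, and write $D_R=\{z\in\C:|z|<R\}$.

\begin{prop}\label{entire}
There are conformal immersions $u_i:D_{R_i}\to M_i$, with $R_i\to\infty$, which converge in $C^\infty_{loc}$ to a nonconstant branched conformal immersion $u:\C\to N$ with bounded derivative. On the complement $X$ of its branch points, $u$ is neutral.
\end{prop}
\begin{proof}
Let $F\subset M_i$ be a finite set with at least three points. The complete conformal hyperbolic metric of $M_i\setminus F$ has area $2\pi(\#F-\chi(M_i))$. Write the metric induced by $\tilde g$ as $\lambda^2$ times this metric. Since $\lambda\to0$ at the punctures, $\lambda$ attains a maximum, which we call $R/2$. It satisfies
\[
 \frac{R^2}4\geq\frac{|M_i|}{2\pi(\#F-\chi(M_i))}.
\]
Let $v:D_R\to M_i\setminus F$ be the conformal universal covering, with $v(0)$ a maximum point of $\lambda$. The hyperbolic metric of $D_R$ is $2R|dz|/(R^2-|z|^2)$. Hence the stretch factor of $v$ equals $1$ at the origin and is at most $4/3$ on $D_{R/2}$.

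Start with any three points, add $v(0)$ to $F$, and repeat. In this way we obtain $\lfloor|M_i|^{1/2}\rfloor$ maps, each with $R\geq c|M_i|^{1/4}$, and each omitting the centers of the earlier ones. They are harmonic for $\tilde g$ and uniformly Lipschitz, so all their derivatives are locally bounded. By the Arzel\`a-Ascoli theorem and the pigeonhole principle, we can choose two of them, $u_i$ and $v_i$, which converge to the same limit $u$, with $v_i$ omitting $u_i(0)$. The limit is harmonic and weakly conformal, and $du(0)\neq0$. So its branch points are isolated, and $X$ is connected and parabolic. The immersion $u|_X$ is two-sided, because $u^*TN$ and $X$ are orientable.

Over any connected precompact domain of $X$ containing $0$, and for large $i$, a reparametrization of $v_i$ is the normal graph over $u_i$ of a function $\phi_i\to0$. Since $M_i$ is embedded, the zero set of $\phi_i$ is open and closed. It does not contain $0$, so it is empty. By the Harnack inequality, $\phi_i/\phi_i(0)$ converges to a positive Jacobi field on $X$. Thus $u|_X$ is stable, and \eqref{neutral} follows.
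\end{proof}

\begin{prop}\label{leaf}
If $N$ is simply connected, then $u(\C)$ is contained in a closed embedded neutral surface $\Sigma$. Either $\Sigma$ is a sphere, or $\Sigma$ is a torus and $u:\C\to\Sigma$ is a covering.
\end{prop}
\begin{proof}
We first show that $\mathcal L=\overline{u(X)}$ is a lamination by complete neutral surfaces. Some care is needed because $X$ may be incomplete. Fix $r$ much smaller than the convexity radius of $N$. For $x\in X$, let $S_x$ be the image under the exponential map of $N$ of the disk of radius $r$ in $du(T_xX)$.

Let $\Theta$ be the set of unit directions at $x$ whose geodesic in $X$ leaves every compact set before time $2r$. Suppose $\zeta$ has compact support and equals one on a fixed ball about $x$. Then $\int|\nabla\zeta|\geq1$ along each of these geodesics, and integration in polar coordinates gives $|\Theta|\leq C_x\int_X|\nabla\zeta|^2$. So $|\Theta|=0$ by parabolicity. By continuity, $S_x$ is neutral and lies in $\mathcal L$, and the same holds with radius $2r$.

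Suppose $S_x$ and $S_y$ cross. They do so along a geodesic arc. After moving $x$ and $y$ slightly in $X$, this arc is radial in neither disk. Since $|\Theta|=0$, almost every point of the arc is then a transverse double point of $u$. This is impossible, so the disks do not cross.

Taking limits, every point of $\mathcal L$ is the center of a neutral disk of radius $r$ in $\mathcal L$, and no two of these cross. Along a geodesic in one disk, the signed distance $\phi$ to a nearby disk satisfies $|\phi''|\leq C|\phi|$ and does not change sign. Hence $|\phi'|\leq C|\phi|$ at the center. So the tangent planes are Lipschitz, and $\mathcal L$ is a lamination.

Suppose $\mathcal L=N$. Then the leaves have a Lipschitz unit normal field $n$ with $\operatorname{div}n=0$ almost everywhere. Since $H^2(N;\R)=0$, we can write $\iota_ndv=d\omega$ with $\omega$ of class $C^1$. The form $u^*d\omega$ is an area form of $X$. For compactly supported $\zeta$, Stokes' theorem gives $\int_X\zeta^2\leq C\int_X|\zeta||\nabla\zeta|$, and so $\int_X\zeta^2\leq C\int_X|\nabla\zeta|^2$. This contradicts parabolicity.

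So $N\setminus\mathcal L$ has a component $W$. Its metric completion is a complete manifold of finite volume with nonempty totally geodesic boundary. We show that it is compact by the Calabi-Yau volume argument. Shortest curves between interior points avoid the boundary. Along them the distance function $\varrho$ from $p\in W$ satisfies $\bar\Delta_f\varrho\leq(m-1)/\varrho$, where $m=3+4\max|f|$; see \cite[Theorem 1.1]{WW}. Hence $V(p,R)/R^m$ is nonincreasing, where $V$ denotes the weighted volume of balls in $W$. If $p$ has distance $R\geq2$ from a fixed $q\in W$, then
\[
 V(q,1)\leq V(p,R+1)-V(p,R-1)\leq\frac CR\int_Ne^{-f}dv .
\]
So $W$ is bounded and its completion is compact. A boundary component gives a compact leaf $\Sigma$ of $\mathcal L$.

The surface $u|_X$ does not cross $\Sigma$ and comes arbitrarily close to it. By Lemma \ref{liouville} it lies in $\Sigma$. For a suitable orientation, $u:\C\to\Sigma$ is holomorphic, so $\Sigma$ is a sphere or a torus. In the second case $u$ lifts to an entire function with bounded derivative, which is affine.
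\end{proof}

To exclude the torus we use two elementary lemmas, which will be needed again in section 5. In both, $t$ is the coordinate on the last factor.

\begin{lem}\label{block}
Let $J$ be an open interval containing $0$. Let $\hat M_i\subset\R^2\times J$ be possibly disconnected embedded surfaces, invariant under a fixed lattice of translations of $\R^2$. Suppose that they contain graphs of functions $\phi_i$ over disks exhausting $\R^2$, with $\phi_i\to0$ locally uniformly. Then for each $\ve>0$, the distance in $\hat M_i$ between $\{t\geq\ve\}$ and $\{t\leq-\ve\}$ tends to infinity.
\end{lem}
\begin{proof}
After a translation, a path of bounded length joining these sets lies over a fixed open disk, on which $|\phi_i|<\ve$ for large $i$. So the path meets the graph. The graph is open and closed in the part of $\hat M_i$ over the disk. Hence it contains the whole path, which is absurd.
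\end{proof}

\begin{lem}\label{count}
Suppose that the surfaces $M_i$ lie in a fixed compact part of a region $T^2\times J$ of $N$, where $J$ is an interval or a circle. Then there is no finite set $S\subset T^2$ with the following property: for each small $r$ and all large $i$, the part of $M_i$ over the complement of the $r$-neighborhood of $S$ is a disjoint union of graphs over that complement, with uniformly bounded slope.
\end{lem}
\begin{proof}
Each graph has genus one. So the number of graphs, and hence their total area, is bounded. The rest of $M_i$ is covered by $C/r$ balls of radius $r$, and by monotonicity it has area at most $Cr|M_i|$. For small $r$ this contradicts $|M_i|\to\infty$.
\end{proof}

\begin{prop}\label{torus}
If $N$ is simply connected, the surface $\Sigma$ in Proposition \ref{leaf} is a sphere.
\end{prop}
\begin{proof}
Suppose that $\Sigma$ is a torus. We use $P,d,t,\delta$ from section 2, and let $\pi$ be the projection of $\{d<5\delta\}$ onto $\Sigma$. We write $M=M_i$.

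The manifold $N$ is parallelizable. In a global orthonormal frame, the normal of a closed oriented surface is a map to $S^2$. This map pulls $TS^2$ back to the tangent bundle, so its degree is half the Euler characteristic. Therefore $\pt_t:\{d\leq4\delta\}\to S^2$ is null-homotopic. It lifts to a null-homotopic map into $SO(3)$, which extends over $N$. So we may choose the frame $e_1,e_2,e_3$ with $e_3=\pt_t$ on $\{d\leq4\delta\}$. Put
\[
 w=\sqrt{1-\langle\nu,e_3\rangle^2},\qquad E=E_i=\big|\{x\in M:\ d\geq\delta\ \text{ or }\ w\geq1/8\}\big| .
\]
Then $|\nabla w|\leq C(1+|h|)$, and $w=|\nabla t|$ where $d\leq4\delta$. The aim is to show that $E_i\to0$.

\smallskip
\emph{Step 1: curvature of the tilted part.} Let $0\leq\eta\leq1$ be a smooth function of $w$ which vanishes for $w\leq1/8$ and equals one for $w\geq1/4$. In our frame the differential of $\nu:M\to S^2$ is $h+O(1)$. Since $H$ is bounded, its Jacobian is at most $C-|h|^2/4$. The degree formula
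\[
 \int_M\eta(\nu)\operatorname{Jac}(\nu)\,d\mu=\frac{\chi(M)}2\int_{S^2}\eta\,dA
\]
therefore gives
\begin{align}\label{tilt}
 \int_M\eta(\nu)\,(1+|h|^2)\leq C(1+E).
\end{align}

\smallskip
\emph{Step 2: a bad set with few components.} We claim that there is a compact, possibly disconnected, smooth domain $B\subset M$ outside which $d<3\delta$ and $w<3/4$, and such that
\begin{align}\label{bad}
 |B|+\operatorname{length}(\pt B)+\#\{\text{components of }B\}\leq C(1+E).
\end{align}
By \eqref{tilt} and the coarea formula, there are regular values $s_1\in(\delta,2\delta)$ of $d$ and $s_2\in(1/4,1/2)$ of $w$ whose level curves are transverse and have length at most $C(1+E)$. Take the components of $\{d\geq s_1\}$ which meet $\{d\geq3\delta\}$, and the components of $\{w\geq s_2\}$ which meet $\{w\geq3/4\}$. Let $B$ be a slight smooth thickening of their union. It remains to count these components. Each one of the first kind has area at least $c$ by monotonicity.

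For the second kind, consider the Gauss lift $x\mapsto(x,\tilde\nu(x))$ of $M$ to the unit tangent bundle of $(N,\tilde g)$, with the Sasaki metric. The second fundamental form $\tilde h$ with respect to $\tilde g$ is trace free. So the lift is conformal, with area factor $1+|\tilde h|^2/2$, which is comparable to $1+|h|^2$. In local coordinates, the Laplacian of $x$ is bounded by minimality, and the Laplacian of $\tilde\nu$ is $O(1+|\tilde h|^2)$ by the Codazzi equation. The tension field of the lift is therefore $O(1+|\tilde h|^2)$. Dividing by the area factor, we see that the lift has uniformly bounded mean curvature.

Now $w$ is a Lipschitz function on the unit tangent bundle, so a ball of fixed radius about a point with $w\geq3/4$ lies in $\{w>1/2\}$. By monotonicity for the lift, $\int(1+|h|^2)\geq c$ on each component of the second kind. With \eqref{tilt}, this proves \eqref{bad}.

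\smallskip
\emph{Step 3: quadratic area growth.} This step is in the spirit of the Fiala-Hartman estimate \cite{Ha}. Fix a flat metric on $\Sigma$. Near the closure of $M\setminus B$, its pullback by $\pi$ is a flat metric uniformly equivalent to the induced one. Extend it to a metric $g'$ on $M$, still uniformly equivalent to the induced one.

Let $B'$ minimize the sum of $g'$-perimeter and $g'$-area among sets containing $B$. Its boundary is $C^1$, by the regularity theory for the obstacle problem \cite[Theorem 1.3]{HI}. Off $\pt B$ it consists of arcs of unit circles, so it is $C^{1,1}$. Outward variations show that its geodesic curvature $\kappa$, taken positive where $B'$ is convex, satisfies $\kappa\geq-1$. Every component of $B'$ contains a component of $B$, so \eqref{bad} holds for $B'$. The Gauss-Bonnet theorem on the flat complement of $B'$ gives
\[
 \int_{\pt B'}\kappa_+\,ds\leq2\pi\big(\chi(B')-\chi(M)\big)+\operatorname{length}(\pt B')\leq C(1+E).
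\]
Let $\rho$ be the $g'$-distance to $B'$, with $\rho=\infty$ if $B'$ is empty. The normal exponential map of $\pt B'$ has Jacobian at most $1+\rho\kappa_+$ along minimizing segments. Hence
\begin{align}\label{growth}
 |\{\rho\leq R\}|\leq CR^2(1+E)\qquad\text{for all }R\geq1 .
\end{align}

\smallskip
\emph{Step 4: points far from the bad set.} There is $R_0\geq1$ such that, for large $i$,
\begin{align}\label{far}
 d<\delta/2\quad\text{and}\quad w<1/8\qquad\text{wherever }\rho>R_0 .
\end{align}
Otherwise these inequalities fail at points $x_i\in M_i$ with $\rho(x_i)\to\infty$. The flat exponential map at $x_i$ describes a piece of $M_i$ as a graph over a disk of radius $\rho(x_i)$ in the universal cover of $\Sigma$. On this graph $d\leq3\delta$ and the slope is bounded. By elliptic estimates the graphs converge smoothly to an entire $f$-minimal graph of bounded slope, which is parabolic. It does not cross $\Sigma=u(\C)$, because both are limits of pieces of $M_i$. By Lemma \ref{liouville} it covers a slice. This slice is $f$-minimal, so it lies in $P$. Thus $d(x_i)\to0$ and $w(x_i)\to0$, a contradiction.

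\smallskip
\emph{Step 5: a Hardy type inequality.} Let $0<\ve<\min\{\delta,1\}$, and let $\phi$ be a Lipschitz function on $M$ vanishing on $\{t\leq-\ve\}$. By \eqref{slices} and \eqref{barrier},
\[
 K\int_M\phi^2|\Psi'||\nabla t|^2\leq2\int_M|\phi||\nabla\phi||\Psi'||\nabla t|+C\ve\int_M\phi^2 .
\]
It follows that, with $C$ independent of $\ve$,
\begin{align}\label{hardy}
 \int_{M\cap\{d\leq\delta\}}\phi^2w^2\leq C\int_M|\nabla\phi|^2+C\ve\int_M\phi^2 .
\end{align}
By symmetry, the same is true if $\phi$ vanishes on $\{t\geq\ve\}$.

Since $u$ is a covering of $\Sigma$, Lemma \ref{block} applies in the universal cover of the collar. So for large $i$ there is $\theta:M\to[0,1]$ with $|\nabla\theta|\leq\ve$, equal to $1$ on $\{t\geq\ve\}$ and to $0$ on $\{t\leq-\ve\}$. Writing $\phi=\theta\phi+(1-\theta)\phi$, we find that \eqref{hardy} holds for \emph{all} Lipschitz $\phi$ once $i$ is large.

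Let $R\geq2R_0$. Take $\phi=1$ for $\rho\leq R_0$, $\phi=0$ for $\rho\geq R$, and $\phi$ affine in $\log\rho$ in between. By Lemma \ref{outside} and \eqref{far}, the left side of \eqref{hardy} is at least $cE$. Estimating the right side by \eqref{growth}, we get for large $i$
\[
 E\leq C(1+E)\Big(\frac1{\log(R/R_0)}+\ve R^2\Big).
\]
Choosing first $R$ large and then $\ve$ small, we conclude that $E_i\to0$.

\smallskip
\emph{Step 6: counting sheets.} By monotonicity, $M_i\subset\{d\leq2\delta\}$ for large $i$. By \eqref{tilt} and Lemma \ref{epsreg}, the curvature is locally uniformly bounded away from a finite subset of $N$. Let $S$ be the projection of this set to $\Sigma$, and fix a small $r>0$. Since $E_i\to0$, for large $i$ we have $w\leq1/2$ over the complement of the $r$-neighborhood of $S$. So $\pi|_{M_i}$ is a finite covering of this complement. The covering is trivial, because its sheets are ordered by $t$. This contradicts Lemma \ref{count}.
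\end{proof}

\section{Flat manifolds and the proof of the compactness theorem}

Let $N=\R^3/\Gamma$ be flat, with translation lattice $\Lambda$ and holonomy group $G=\Gamma/\Lambda\subset O(3)$. Here $\bar\nabla^2f\geq0$, so $f$ is constant. Since $\Gamma$ acts freely, $-\mathrm{Id}\notin G$.

\begin{prop}\label{flat}
If $|G|\geq3$, then closed embedded minimal surfaces in $N$ with bounded Euler characteristic have bounded area. If $|G|\leq2$, then $N$ contains closed embedded totally geodesic surfaces with $\chi=0$ and arbitrarily large area.
\end{prop}
\begin{proof}
Let $|G|\leq2$. A nontrivial element of $G$ has a one-dimensional eigenspace, which is rational with respect to $\Lambda$, and it preserves every plane containing this line. So in either case there are infinitely many $G$-invariant rational planes. They project to closed embedded flat surfaces. The areas are unbounded, since only finitely many rank two sublattices of $\Lambda$ have covolume below a given bound.

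Now let $|G|\geq3$, and suppose $M_i$ is a sequence as in section 4. The map $u$ of Proposition \ref{entire} lifts to a conformal map into a plane. Its derivative is bounded, so it is affine and onto. Choose Euclidean coordinates $(y,t)\in\R^2\times\R$ in which this plane is $\{t=0\}$. It does not cross its images under $\Gamma$. Hence each $Q\in G$ satisfies $Q\pt_t=\epsilon(Q)\pt_t$ with $\epsilon(Q)=\pm1$.

The homomorphism $Q\mapsto\epsilon(Q)Q$ embeds $G$ in $O(2)$. As $|G|\geq3$, some $Q'=\epsilon(Q)Q$ is a rotation about the $t$-axis of order $n\geq2$. It preserves $\Lambda$. Applying $\mathrm{Id}-Q'$ and $\sum_{j<n}Q'^j$ to $\Lambda$, we find in $\Lambda$ a horizontal lattice $\Lambda_0$ of rank two and a vertical vector of some length $\ell>0$. Put $T^2=\R^2/\Lambda_0$, so that $T^2\times(\R/\ell\Z)$ is a finite cover of $N$. Let $\hat M_i$ be the preimage of $M_i$ in $\R^3$.

Fix $L\geq2$. Apply Lemma \ref{block} to the planes $t\in\ell\Z$. For large $i$, it shows that $t$ varies by less than $2\ell$ along any path of length at most $L$ in $\hat M_i$. By the Gauss-Bonnet theorem $\int_{M_i}|h|^2\leq C$. So every intrinsic ball $B_L(x)$ of $\hat M_i/\Lambda_0$ has total curvature at most $C$, independently of $L$. Integrating the Jacobi equation in polar coordinates up to the cut locus gives $|B_r(x)|\leq Cr^2$ for $r\leq L$. Since $t$ is harmonic, a logarithmic cutoff yields
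\[
 \int_{B_1(x)}|\nabla t|^2\leq C/\log L .
\]
By Lemma \ref{epsreg}, the curvature of $M_i$ is locally bounded away from a finite set, whose preimage in $\R^3$ we call $\hat S$. As $L$ is arbitrary, $|\nabla t|\to0$ uniformly at any fixed positive distance from $\hat S$.

The projection of $\hat S$ to $\R^2$ is finite modulo $\Lambda_0$. Remove disjoint disks of a small radius $r$ about its points, and call the remaining domain $U$. For large $i$, the part of $\hat M_i$ over $U$ is a covering of $U$. Its fibers are ordered by $t$ like the integers, so the monodromy acts by shifts.

If the shift around one of the disks were nonzero, a lift of the boundary circle would pass through all heights. Choose a height not attained by $\hat S$. Near this height the slope tends to zero uniformly, so the sheet there extends as a graph over the whole disk, and the lift closes up. Thus the covering is trivial, and consists of graphs over $U$ indexed by $\Z$.

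The lattice $\Lambda$ acts on these graphs through a homomorphism $\sigma:\Lambda\to\Z$. An element of $\Gamma$ with linear part $Q$ preserves or reverses their order according to $\epsilon(Q)$. Conjugating by it gives $\sigma(Q'v)=\sigma(v)$. For $v\in\Lambda_0$ we have $\sum_{j<n}Q'^jv=0$, so $\sigma(v)=0$. Hence every graph descends to a graph over $U/\Lambda_0$. This contradicts Lemma \ref{count}, applied to a component of the lift of $M_i$ to $T^2\times(\R/\ell\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{compact}, it suffices to bound the area. The curvature bound then follows from the smooth convergence of subsequences.

By Lichnerowicz's splitting theorem (see \cite[\S6]{WW}), the universal cover $\tilde N$ is the product of a compact manifold and a Euclidean space, and $f$ is constant along the Euclidean factor. So $\tilde N$ is compact, or $S^2\times\R$, or flat $\R^3$. In the second case the spheres $S^2\times\{t\}$ are neutral and are permuted by the deck group. They project to embedded spheres or projective planes, contrary to (a). The third case follows from (b) and Proposition \ref{flat}.

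Let $\tilde N$ be compact, and suppose that the areas are unbounded. Apply section 4 to components of the lifted surfaces. We obtain a neutral sphere $\Sigma\subset\tilde N$ and a nonconstant holomorphic map $u:\C\to\Sigma$. By Picard's theorem, $u(X)$ contains all but countably many points of $\Sigma$. For a deck transformation $\gamma$, the maps $u$ and $\gamma\circ u$ do not cross, since the full preimages of our surfaces are embedded. Hence $\gamma\Sigma$ and $\Sigma$ do not cross, and they are equal or disjoint. So $\Sigma$ projects to an embedded stable sphere or projective plane, contrary to (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition (b) is clear. If (a) fails, then $\tilde N$ contains a neutral sphere $\Sigma$ whose images under the deck group are equal to it or disjoint from it. By Lemma \ref{frankel} they are slices of $P$. So the deck group preserves $P$, and a subgroup of index at most two preserves $\pt_t$, and hence every slice. Deck transformations of the homology sphere $\tilde N$ preserve orientation, by the Lefschetz theorem. This subgroup therefore acts freely on $\Sigma=S^2$ preserving orientation, so it is trivial. Thus $|\pi_1(N)|\leq2$.
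\end{proof}

\section{Manifolds with a stable $f$-minimal sphere or projective plane}

In this section we prove Theorem \ref{converse}. If (b) fails, it follows from Proposition \ref{flat}. So assume that $N$ is orientable and that (a) fails. Let $\Sigma=S^2$ be the two-sided cover of the stable surface, put $\alpha=|\Sigma|$, and take $I$ from Lemma \ref{ends}. We use the following theorem of Wang and Zhou, for the metric $\tilde g$.

\begin{thm}[{\cite[Theorems B and 7.2]{WZ2}}]\label{wz}
Let $Y$ be a finite cubical complex with a subcomplex $Z$. Let $\{\Omega_y\}_{y\in Y}$ be a family of domains in $N$, continuous in the smooth topology, whose boundaries are connected surfaces of genus $g_0$. Let $W$ be the infimum of $\max_Y|\pt\Omega'_y|$ over families homotopic to it relative to $Z$. If $W>\max_Z|\pt\Omega_y|$, then
\[
 W=\sum_jm_j|\Gamma_j| ,
\]
where the $\Gamma_j$ are disjoint closed embedded $f$-minimal surfaces and the $m_j$ are positive integers. Each $\Gamma_j$ is stable or has $m_j=1$. Each is orientable of genus at most $g_0$, or nonorientable with at most $2g_0+1$ cross-caps.
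\end{thm}

For every large even $k$ we construct a family with $g_0\leq2$ whose width satisfies
\begin{align}\label{width}
 k\alpha<W_k\leq k\alpha+C/k .
\end{align}
It consists of $k$ slices joined by tubes. Families of this kind were used by Haslhofer and Ketover \cite{HK} with two sheets, and by Wang and Zhou \cite{WZ3} near a degenerate stable sphere.

We start with the estimate behind the lower bound. Fix $k$, let $\ve>0$ be small, and put
\[
 \gamma=\ve^{5/2},\qquad J_j=\big((2j+1)\ve,(2j+3)\ve\big),\quad 0\leq j\leq k .
\]
For $\Omega\subset N$ define functions $v_j:\Sigma\to[-\ve,\ve]$ and numbers $\Phi_j,G_0,G$ by
\begin{gather*}
 v_j(x)=\int_{J_j}\Big(1_\Omega(\Pi(x,t))-\frac12\Big)dt,\qquad \Phi_j=\int_\Sigma v_j,\\
 G_0=\sum_{j=1}^k\int_\Sigma\Big(\frac{2|v_j|}\ve-1\Big)_+,\qquad G=\max\{G_0,\ \gamma-\Phi_0\}.
\end{gather*}
Both $\Phi=(\Phi_1,\dots,\Phi_k)$ and $G$ are continuous under $L^1$ convergence of sets.

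\begin{lem}\label{link}
Let $\ve$ be small, depending on $k$, and let $\Omega$ be a smooth domain with $\Phi=0$. If $G\leq\gamma$, then $|\pt\Omega|\geq k\alpha-2\gamma$. If $G=\gamma$, then $|\pt\Omega|\geq k\alpha+\gamma/2$.
\end{lem}
\begin{proof}
Let $A_j$ be the area of $\pt\Omega$ in $\Sigma\times J_j$. By \eqref{slices}, the weighted volume element there is at least $1-C_k\ve^3$ times that of the product. Let $(n',n_t)$ be the unit normal of $\pt\Omega$ in the product metric. Then the weighted area element of $\pt\Omega$ is at least $(1-C_k\ve^3)(n_t^2+|n'|^2/4)^{1/2}$ times the one for the product.

Now project to $\Sigma$. The image of the measure with density $|n_t|$ counts intersections with the fibers, so it has density at least one on $\{|v_j|<\ve\}$. The image of the measure with density $|n'|$ dominates the variation measure $|Dv_j|$. By Minkowski's inequality,
\begin{align}\label{steiner}
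 \frac{A_j}{1-C_k\ve^3}\geq\int_\Sigma\sqrt{1_{\{|v_j|<\ve\}}+\tfrac14|Dv_j|^2}\ \geq\ \alpha-|\{|v_j|=\ve\}|+\mathcal E_j ,
\end{align}
where $\mathcal E_j=\int_\Sigma\big((1+\frac14|Dv_j|^2)^{1/2}-1\big)$. These integrals are understood in the sense of BV functions. Summing over $j\geq1$, we get
\begin{align}\label{sum}
 |\pt\Omega|\geq A_0+(1-C_k\ve^3)\Big(k\alpha-G_0+\sum_{j=1}^k\mathcal E_j\Big).
\end{align}
Since $\ve^3=o(\gamma)$, the first assertion follows.

Suppose $G_0=\gamma$. By \eqref{sum}, it suffices to show that $\mathcal E_j>2\gamma$ for some $j\geq1$. If $\mathcal E_j\leq2\gamma$, split $Dv_j$ into its absolutely continuous part where the slope is at most one, and the rest. The first part has $L^2$ norm at most $C\gamma^{1/2}$, and the second has mass at most $C\gamma$. Since $v_j$ has mean zero, $|v_j|$ is bounded by a constant times the potential of $|Dv_j|$ with kernel $1/\operatorname{dist}$. On a closed surface this kernel maps $L^2$ to $L^{12}$, and finite measures to $L^{7/4}$. Chebyshev's inequality gives
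\[
 |\{|v_j|>\ve/2\}|\leq C(\gamma^{1/2}/\ve)^{12}+C(\gamma/\ve)^{7/4}=C\ve^3+C\ve^{21/8}=o(\gamma).
\]
This cannot hold for all $j$, because $G_0\leq\sum_{j\geq1}|\{|v_j|>\ve/2\}|$.

It remains to consider the case $G_0\leq\gamma$ and $\Phi_0=0$. Either $|\{|v_0|<\ve\}|\geq\alpha/2$, or $\int_\Sigma|v_0|\geq\ve\alpha/2$. In the latter case $|Dv_0|$ has mass at least $c\ve$, by the Poincar\'e inequality. In both cases \eqref{steiner} gives $A_0\geq c\ve$, and \eqref{sum} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
In case (A) of Lemma \ref{ends}, regard $I$ as a circle. Let $\sigma>0$ be small, depending on $k$ and $\ve$. Choose $k$ points cutting $I$ into intervals of length at least $\sigma$, which we call \emph{layers}. Let $A$ be a union of alternate layers. In case (B) we require that $A$ contain the two end layers, which is possible because $k$ is even. These sets $A$ form a compact $k$-manifold with corners $Y_0$. Its boundary consists of the configurations with a layer of length $\sigma$. Put
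\[
 \Omega^0(A)=N\setminus\Pi\big(\Sigma\times(I\setminus A)\big).
\]
This set is bounded by $k$ slices.

Fix two disjoint smooth curves, each meeting every slice once and transversally. We take them closed in case (A) and vertical in case (B). In each layer other than the end layers, place a solid tube whose cross sections are disks in the slices. Center it on the first curve if the layer lies in $A$, and on the second curve otherwise. In the end layer at a folded end, place a tube about a fixed normal segment through the projective plane, away from both curves. No tube is placed at a free end.

Fix a small $r_*>0$ and a smooth function $\beta:\R\to[0,1]$ with $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$. For $\lambda\in[\sigma,1]$, give the tube in a layer of length $l$ the radius
\[
 r=r_*\big(\lambda+(1-\lambda)\beta(l/\sigma)\big).
\]
Let $\Omega(A,\lambda)$ be the symmetric difference of $\Omega^0(A)$ and the tubes. We round its corners, continuously in the parameters, so as to change area and volume by at most $\sigma$. The boundary is a connected surface. Its genus is one in case (A), and is the number of folded ends in case (B). The parameter space is $Y=Y_0\times[\sigma,1]$, and $Z=\pt Y$.

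Every slice has area at most $\alpha$, and a tube changes the area by at most $Crl-cr^2$. There are at least $k-1$ tubes, and $\sum rl\leq C\lambda+Ck\sigma$. Hence
\begin{align}\label{upper}
 |\pt\Omega(A,\lambda)|\leq k\alpha+C\lambda-c(k-2)\lambda^2+Ck\sigma\leq k\alpha+C/k
\end{align}
for $\sigma\leq k^{-2}$, with constants independent of $k$. If $A\in\pt Y_0$, we may subtract a further fixed positive constant, because either one tube has radius $r_*$ or one slice is within $\sigma$ of a free end. So for large $k$ the area is at most $k\alpha-c'$, for some fixed $c'>0$, on all of $Z$ except the face $\lambda=\sigma$. On that face it is at most $k\alpha+Ck\sigma$. We choose $\ve$ and then $\sigma$ so small that $2\gamma<c'$ and $Ck\sigma<\gamma/2$.

Consider the map $(\Phi,G):Z\to\R^k\times\R$. By Lemma \ref{link} it omits the point $(0,\gamma)$, and it meets the ray $\{0\}\times(-\infty,\gamma]$ only on the face $\lambda=\sigma$. On this face it is uniformly close, as $\sigma\to0$, to its value on $\Omega^0(A)$.

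For a set $A$ with at most $k$ boundary points, $\Phi(\Omega^0(A))=0$ forces each of $J_1,\dots,J_k$ to contain a boundary point. So each contains exactly one, at its midpoint. The condition $G\leq\gamma$ then forces $J_0\subset A$. Thus exactly one such configuration is mapped to the ray. There $G=0$, and near it $\Phi$ is an invertible affine function of the $k$ points. Consequently, for small $\sigma$, the map $(\Phi,G)|_Z$ has odd degree about $(0,\gamma)$.

It follows that every family which agrees with ours on $Z$ contains a domain with $(\Phi,G)=(0,\gamma)$. By Lemma \ref{link},
\[
 W_k\geq k\alpha+\gamma/2>\max_Z|\pt\Omega| .
\]
So Theorem \ref{wz} applies, and \eqref{upper} gives \eqref{width}.

Now suppose that Theorem \ref{converse} is false. Then closed embedded $f$-minimal surfaces of the finitely many types allowed by Theorem \ref{wz} have bounded area. By Proposition \ref{compact}, the numbers $\alpha(\Gamma)$, for neutral $\Gamma$ of these types, form a finite set $\mathcal A$.

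Write $W_k=\sum m_j|\Gamma_j|$. If some $\Gamma_j$ is not stable, then it has multiplicity one and, by Lemma \ref{frankel}, is the only component. For large $k$ this contradicts the area bound. So all the $\Gamma_j$ are neutral, and by Lemma \ref{frankel} they have the same value $\alpha(\Gamma_j)=\alpha'\in\mathcal A$. Therefore $W_k\in\frac12\alpha'\Z$.

For fixed $\alpha'$, consider the integers $k$ for which $(k\alpha,k\alpha+C/k]$ meets $\frac12\alpha'\Z$. If $\alpha/\alpha'$ is rational, there are finitely many. If it is irrational, they have density zero, by equidistribution. Since $\mathcal A$ is finite, \eqref{width} cannot hold for all large even $k$. This contradiction proves Theorem \ref{converse}.
\end{proof}

\end{document}
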